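# The number of cyclic affine classes in an affine class of rotation-symmetric S-boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s(n)$ be the largest number of cyclic affine classes in one affine class of rotation-symmetric permutations of $\mathbb F_2^n$. Omland and Stănică determined when $s(n)=1$. We determine $s(n)$ exactly for every odd prime $n$. For every $n\ge3$ we prove $a_n/\varphi(n)\le s(n)\le a_n^{1+o(1)}$, where $a_n$ is the number of automorphisms of the ring $\mathbb F_2[X]/(X^n-1)$. This gives the asymptotic value of $\log s(n)$ for all even $n$ and almost all odd $n$.

## 1. Introduction

Identify $\mathbb F_2^n$ with $R=R_n=\mathbb F_2[X]/(X^n-1)$, so that the cyclic shift $S$ is multiplication by $X$. Let $\mathcal G=\mathrm{AGL}_n(\mathbb F_2)$, and let $\mathcal N$ be the normalizer of $\langle S\rangle$ in $\mathcal G$.

A permutation of $R$ is *rotation-symmetric* if it commutes with $S$, and *cyclic* if it normalizes $\langle S\rangle$. Permutations $F,G$ are *affinely equivalent* if $F\alpha=\beta G$ for some $\alpha,\beta\in\mathcal G$. They are *cyclically affine equivalent* if one can take $\alpha,\beta\in\mathcal N$.

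Let $s(n)$ be the largest number of cyclic affine classes of cyclic permutations in one affine class. Every such cyclic affine class contains a rotation-symmetric permutation, so restricting to those does not change $s(n)$.

### Previous results

The best previous results I know are those of Omland and Stănică [1].

* For $n\ge3$, we have $s(n)=1$ if and only if $n$ is a prime with primitive root $2$ [1, Theorem A].
* If $n$ is odd and $\mathrm{ord}_n(2)<\varphi(n)$, then $s(n)\ge\mathrm{ord}_n(2)$ [1, Proposition 4.10].

These lower bounds are all smaller than $n$. No upper bound is given there for the dimensions with $s(n)>1$.

### New results

Throughout, $n=2^\nu m$ with $m$ odd. Let $d_1,\dots,d_r$ be the degrees of the irreducible factors of $X^m-1$ over $\mathbb F_2$, and let $r_d$ be the number of factors of degree $d$. Put $a_n=|\mathrm{Aut}(R_n)|$. Section 2 shows that

$$a_m=\prod_d r_d!\,d^{\,r_d},\qquad a_n=a_m\,2^{\,n-2m}\prod_{i=1}^r(2^{d_i}-1)\quad(n\text{ even}).\tag{1}$$

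**Theorem 1.** Let $p$ be an odd prime, $d=\mathrm{ord}_p(2)$ and $t=(p-1)/d$. Then
$$s(p)=\frac{a_p}{\varphi(p)}=(t-1)!\;d^{\,t-1}.$$

**Theorem 2.** For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all $n\ge3$,
$$\frac{a_n}{\varphi(n)}\ \le\ s(n)\ \le\ C_\varepsilon\,a_m^{\varepsilon}\,a_n\ \le\ C_\varepsilon\,a_n^{1+\varepsilon}.$$

**Corollary 3.** Let $n\ge3$.

1. If $n$ is a prime with primitive root $2$, then $s(n)=1$. Otherwise $s(n)\ge\max(2,\sqrt n-1)$.
2. We have $\log s(n)\sim\log a_n$ as $n\to\infty$ through even integers, and also as $r\to\infty$. In particular this holds along a set of density one.
3. Always $s(n)\le2^n$. If $n$ is a power of $2$, then $s(n)\ge2^{n-1}/n$.

| $n$ | from [1] | this paper |
|---|---|---|
| 7 | $\ge3$ | $=3$ |
| 15 | $\ge4$ | $\ge96$ |
| 16 | $\ge2$ | $\ge2048$ |
| 31 | $\ge5$ | $=375000$ |
| 257 | $\ge16$ | $=15!\cdot16^{15}$ |

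We do not determine the exact value of $s(n)$ for composite $n$.

The upper bound comes from a theorem about arbitrary affine groups. For $H\le\mathcal G$, let $k(H)$ be the number of conjugacy classes of $H$ whose elements are $\mathcal G$-conjugate to $S$.

**Theorem 4.** Every subgroup $H\le\mathcal G$ satisfies $k(H)\le C_\varepsilon a_m^\varepsilon a_n$.

This is sharp up to the factor $C_\varepsilon a_m^\varepsilon$, since $k(R^\times)=a_n$. It is a linear analogue of the bound $\varphi(n)$ on the number of classes of $n$-cycles in a permutation group (Muzychuk [3], König [4]). Our proof does not use the classification of finite simple groups.

### Method

The passage to conjugacy classes and the use of Sylow theory come from [1], and parallel Babai's criterion [2]. A counting argument then reduces Theorem 4 to showing that certain subgroups of $R^\times$ contain many ring generators. We prove this with positive definite functions, in the spirit of Delsarte [5]. The functions are built by a cluster expansion, using Penrose's tree inequality [6] and Dobrushin's inductive form [8] of the Kotecký–Preiss criterion [7].

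## 2. The ring $R$

Call $g\in R$ *regular* if $\mathbb F_2[g]=R$. Let $Y_n$ be the set of regular $g$ with $g^n=1$. These are exactly the elements whose multiplication map is conjugate to $S$. The map $\psi\mapsto\psi(X)$ is a bijection $\mathrm{Aut}(R)\to Y_n$, so $|Y_n|=a_n$.

Write $R_m=\prod_iK_i$ with $K_i=\mathbb F_{2^{d_i}}$. An element $(g_i)$ of $R_m$ is regular if and only if each $g_i$ generates $K_i$ and the $g_i$ have distinct minimal polynomials. Automorphisms permute isomorphic factors and act on them by field automorphisms. This gives the formula for $a_m$.

For even $n$ we have $R\cong\prod_iK_i[Z]/(Z^{2^\nu})$. Each unit factors uniquely as $g=g'g''$, with $g'\in R_m^\times$ and $g''=(1+c_iZ+\cdots)_i$. Both factors are powers of $g$. Hence

$$g\text{ is regular}\iff g'\text{ is regular in }R_m\text{ and all }c_i\ne0.\tag{2}$$

Also $g^n=1$ if and only if $g'^{\,m}=1$. Counting the admissible $g''$ completes the proof of (1).

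Let $\iota=1+X+\dots+X^{n-1}$. It is a non-unit, and $u\iota=\iota$ for every unit $u$. For $k\in(\mathbb Z/n)^\times$, let $\sigma_k$ be the automorphism $X\mapsto X^k$. These $\varphi(n)$ automorphisms act freely on $Y_n$.

By [1, Lemma 4.1], $\mathcal N$ consists of the maps $x\mapsto a\,\sigma_k(x)+c$ with $a\in R^\times$ and $c\in\{0,\iota\}$. Suppose $F,G$ are rotation-symmetric permutations and $F\alpha=\beta G$ with $\alpha,\beta\in\mathcal N$. Then $\alpha$ and $\beta$ conjugate $S$ to the same power, so

$$\alpha(x)=a\,\sigma_k(x)+c,\qquad\beta(x)=b\,\sigma_k(x)+c'\tag{3}$$

with the same $k$.

## 3. The lower bound

**Proposition 5.** For $n\ge3$ we have $s(n)\ge a_n/\varphi(n)$.

*Proof.* If $n$ is a prime with primitive root $2$, the bound is $1$. If $n=4$, it is $2$ and follows from [1, Theorem A]. Exclude these cases.

**Case 1: $n$ is not a power of 2.** For $u\in Y_n$ put
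$$F_u(x)=\begin{cases}ux,&x\in R^\times,\\ x,&\text{otherwise.}\end{cases}$$
These are rotation-symmetric permutations. They are linearly conjugate, because $\psi F_X\psi^{-1}=F_{\psi(X)}$ for $\psi\in\mathrm{Aut}(R)$.

Suppose $F_u\alpha=\beta F_v$ with $\alpha,\beta$ as in (3). It suffices to show that $u$ equals $v':=\sigma_k(v)$. We have
$$F_u(ax+c)=bF_{v'}(x)+c'\qquad(x\in R),$$
and $x=0$ gives $c=c'$. If $n$ is even, then $\iota$ is nilpotent and $F_u(x+\iota)=F_u(x)+\iota$, so we may take $c=0$.

Suppose $c=0$. Then $ax=bx$ for every non-unit $x$. The ring $R$ has a nontrivial idempotent, so $1$ is a sum of two non-units, and hence $a=b$. Taking $x=1$ gives $u=v'$.

Suppose instead that $n$ is odd and $c=\iota$. Write $R=\mathbb F_2\times R'$, with $\iota=(1,0)$, $a=(1,a')$ and $b=(1,b')$. By our exclusions, $R'$ is a product of at least two fields. Taking $x=(0,y)$ gives $F_u(1,a'y)=(1,b'y)$. The non-units $y$ force $a'=b'$ as before. Then $y=1$ forces $u=1$, which is impossible.

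**Case 2: $n=2^\nu\ge8$.** Put $Z=1+X$, $\mathfrak m=ZR$ and $w=Z^{n-2}$. Then $\iota=Z^{n-1}$, and $uw=w+\iota$ for all $u\in Y_n$.

For $u\in Y_n$ and $i\in\{0,1\}$, define $G_u^i$ as follows. It sends a unit $x$ to $ux+i\iota$, exchanges $iw$ and $iw+\iota$, and fixes the rest of $\mathfrak m$. These $2a_n$ permutations are rotation-symmetric. They are affinely equivalent, since
$$G^0_{\psi(X)}=\psi G_X^0\psi^{-1},\qquad G_u^1(x)=G_u^0(x+w)+w.$$

Suppose $G_u^i\alpha=\beta G_v^j$ with $\alpha,\beta$ as in (3). The map $\alpha$ preserves $\mathfrak m$, $wR$ and $\{0,\iota\}$. So $\alpha=\beta$ on $\mathfrak m\setminus wR$. This set is more than half of $\mathfrak m$, so the affine maps $\alpha$ and $\beta$ agree on all of $\mathfrak m$.

Evaluating at $0$ now gives $i=j$. Also $(a+b)\mathfrak m=0$, so $a\equiv b\pmod\iota$. Evaluating at $1$ gives $u\equiv\sigma_k(v)\pmod\iota$. Thus each cyclic affine class contains at most $2\varphi(n)$ of the $2a_n$ maps. ∎

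## 4. Conjugacy classes, and prime dimensions

The next lemma is the part of [1, Lemma 4.2] that we need.

**Lemma 6.** There is a subgroup $H\le\mathcal G$ containing at least $s(n)$ conjugacy classes of subgroups that are $\mathcal G$-conjugate to $\langle S\rangle$. In particular, $s(n)\le\max_Hk(H)$.

*Proof.* Take $F$ in an extremal affine class, and let $H=\{h\in\mathcal G:FhF^{-1}\in\mathcal G\}$. Let $G_i=\beta_i^{-1}F\alpha_i$ represent the cyclic affine classes. Then $\alpha_i\langle S\rangle\alpha_i^{-1}\le H$.

Suppose $h\in H$ conjugates the $j$th of these subgroups to the $i$th. Then $\alpha=\alpha_i^{-1}h\alpha_j$ lies in $\mathcal N$. The map $G_i\alpha G_j^{-1}=\beta_i^{-1}FhF^{-1}\beta_j$ is affine and normalizes $\langle S\rangle$. So $G_i$ and $G_j$ are cyclically affine equivalent, and $i=j$. ∎

*Proof of Theorem 1.* By (1), $a_p=t!\,d^t$, so Proposition 5 gives the lower bound.

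Among the factors $2^i-1$ of $|\mathcal G|$, with $1\le i\le p$, those divisible by $p$ have $i=jd$ with $1\le j\le t$. Since $j<p$, each has the same $p$-part as $2^d-1$. Hence $R^\times\cong(\mathbb F_{2^d}^\times)^t$ contains a Sylow $p$-subgroup of $\mathcal G$.

The group $R^\times$ contains exactly $a_p$ conjugates of $S$, and so exactly $a_p/(p-1)$ conjugates of $\langle S\rangle$. Therefore a Sylow $p$-subgroup of any $H\le\mathcal G$ contains at most $a_p/(p-1)$ conjugates of $\langle S\rangle$. It contains a member of every $H$-class of subgroups of order $p$. Lemma 6 gives the upper bound. ∎

For $A\le R^\times$, let $\rho(A)$ be the proportion of regular elements in $A$.

**Lemma 7.** For every $H\le\mathcal G$,
$$k(H)\le2\max_A\frac{|A\cap Y_n|}{\rho(A)},$$
where $A$ runs over the subgroups of $R^\times$ that meet $Y_n$.

*Proof.* Let $V$ be the group of translations in $H$. Let $\sigma\in H$ be conjugate to $S$, with linear part $\bar\sigma$. Under conjugation by $V$, the coset $V\sigma$ has
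$$|V/(1+\bar\sigma)V|=|V\cap\ker(1+\bar\sigma)|\le2$$
orbits. So, at the cost of a factor $2$, we may replace $H$ by its group of linear parts.

Let $E$ run over the distinct algebras $\mathbb F_2[\sigma]$, with $\sigma\in H$ conjugate to $S$. Each is conjugate to $R$ and is the full centralizer of $\sigma$ in the matrix algebra. Put $A_E=H\cap E$. Let $Y_E$ be the set of conjugates of $S$ in $A_E$, and let $\rho_E$ be the proportion of elements of $A_E$ that generate $E$. Then
$$k(H)=\sum_\sigma\frac{|C_H(\sigma)|}{|H|}=\sum_E\frac{|Y_E|}{\rho_E}\cdot\frac{\rho_E|A_E|}{|H|}.$$
An element of $H$ generates only one algebra, so $\sum_E\rho_E|A_E|\le|H|$. The lemma follows. ∎

## 5. The upper bound

Fix $\varepsilon\in(0,1]$. A real function on a finite abelian group is *positive definite* if all its Fourier coefficients are nonnegative. Sums and tensor products of such functions are positive definite. By Poisson summation, the average of a positive definite function over any subgroup is at least its mean over the whole group.

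Let $U$ be a finite abelian group, written additively, and let $M\le U$ have order $N$. Let $\Gamma$ be an abelian group of automorphisms of $U$ that preserves $M$. Assume that no $\gamma\ne1$ fixes a nonzero element of $U/M$. For a finite set $I$, call $z\in U^I$ *separated* if the elements $\gamma z_i$, for $(\gamma,i)\in\Gamma\times I$, are all distinct.

**Proposition 8.** There is a constant $C\ge1$, depending only on $\varepsilon$, with the following property. To each separated $y\in M^I$ one can attach a function $f_y:U^I\to\mathbb R_{\ge0}$ such that

* (a) $f_y$ is positive definite with mean at least $1$;
* (b) $f_y(z-y)=0$ unless $z$ is separated;
* (c) $\sum_yf_y(z-y)\le(CN^{1+\varepsilon})^{|I|}$ for every $z\in U^I$.

The important feature is that the bound in (c) does not depend on $|U|$. We prove the proposition in Sections 6 and 7. Here we deduce Theorem 4 from it.

Put $T=R_m^\times$ and $N_i=\gcd(m,2^{d_i}-1)$. For a prime $p\mid m$, let $(N_i)_p$ be the $p$-part of $N_i$, and put
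$$\Lambda_p=\prod_{i:\,p\mid N_i}C\,(N_i)_p^{1+\varepsilon}.$$

**Lemma 9.** Let $p\mid m$ be prime, let $x\in T$ have order prime to $p$, and let $B\le T$ be a $p$-group. Then
$$\#\{y\in B:y^m=1,\ xy\text{ regular}\}\le\Lambda_p\,\frac{\#\{z\in B:xz\text{ regular}\}}{|B|}.$$

*Proof.* Let $\mathcal Y$ be the set counted on the left, and assume it is nonempty. Let $N$ be the $p$-part of $m$, and let $U_i$ be the Sylow $p$-subgroup of $K_i^\times$. Write $\mu_l$ for the group of $l$th roots of unity.

Group the indices $i$ into *clusters* according to the minimal polynomial of $x_i$. For a cluster $I$, embed the fields $K_i$ with $i\in I$ in $\overline{\mathbb F}_2$ so that all the $x_i$ become the same element $\xi$. Put $K_0=\mathbb F_2(\xi)$ and $K=K_0(\mu_p)$.

For $z\in\prod_iU_i$, both $x$ and $z$ are powers of $xz$. Hence $xz$ is regular if and only if, in every cluster,

$$K_0(z_i)=K_i\text{ for all }i\in I,\text{ and the }z_i\text{ are pairwise non-conjugate over }K_0.\tag{4}$$

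We construct functions on $\prod_{i\in I}U_i$ for each cluster. Note that $K_i=K_0(y_i)\subseteq K_0(\mu_N)$ for $y\in\mathcal Y$.

*Suppose $\mu_N\not\subseteq K$.* Since $p$ is odd, lifting the exponent shows that the Sylow $p$-subgroup of $K_0(\mu_N)^\times$ is exactly $\mu_N$. So $|U_i|=(N_i)_p$ for $i\in I$. Let $f_y$ be $\prod_{i\in I}|U_i|$ times the indicator of the identity. It satisfies (a). It satisfies (b) with (4) in place of "separated", and (c) with the bound $\prod_{i\in I}(N_i)_p$.

*Suppose $\mu_N\subseteq K$.* Then each $K_i$ is $K$ or $K_0$. If $K\ne K_0$, at most one index has $K_i=K_0$. That index has $U_i=1$ and adds no condition to (4), so discard it.

Now let $U$ be the Sylow $p$-subgroup of $K^\times$, let $M=\mu_N$, and let $\Gamma=\mathrm{Gal}(K/K_0)$. Each $\gamma\ne1$ acts on the cyclic group $U$ as a power map with exponent $\not\equiv1\pmod p$. It therefore fixes no nontrivial element of $U/M$. Condition (4) says exactly that $z$ is separated, and $(N_i)_p=N$ for all remaining $i$. Take $f_y$ from Proposition 8.

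Let $\Phi_y$ be the tensor product of these functions over all clusters. For $y\in\mathcal Y$, property (a) and $y\in B$ give $|B|\le\sum_{z\in B}\Phi_y(zy^{-1})$. Summing over $y$ and using (b) and (c) gives
$$|\mathcal Y|\,|B|\le\Lambda_p\,\#\{z\in B:xz\text{ regular}\}.\qquad∎$$

*Proof of Theorems 4 and 2.* First let $A\le T$, with Sylow subgroups $A_p$. The elements of $A\cap Y_m$ are the regular products $\prod_{p\mid m}y_p$ with $y_p\in A_p$ and $y_p^m=1$.

Apply Lemma 9 to each prime in turn, holding the other components fixed. Each step bounds the sum over $y_p$ by $\Lambda_p$ times an average over $A_p$. With $\Lambda=\prod_{p\mid m}\Lambda_p$ we obtain

$$|A\cap Y_m|\le\Lambda\,\rho\Big(\prod_{p\mid m}A_p\Big)\le\Lambda\,\rho(A).\tag{5}$$

The last inequality holds because an element with a regular power is regular.

Next let $n$ be even, and let $A\le R^\times$ meet $Y_n$. Write $A=A'\times A''$, with $A'\le T$ and $A''$ a $2$-group. The map $g''\mapsto(c_i)$ of (2) is a homomorphism, and some element of $A''$ has all $c_i\ne0$. Choose $\mathbb F_2$-linear functionals on the $K_i$ that take these particular $c_i$ to $1$. The resulting homomorphism $A''\to\mathbb F_2^r$ has $(1,\dots,1)$ in its image.

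It follows that $\rho(A)\ge2^{-r}\rho(A')$, where $\rho(A')$ is computed in $R_m$. Also $|A\cap Y_n|\le|A'\cap Y_m|\,a_n/a_m$. So for every $n$, Lemma 7 and (5) give

$$k(H)\le2\cdot2^r\Lambda\,a_n/a_m.\tag{6}$$

It remains to compare $2^r\Lambda$ with $a_m$. The primitive $N_i$th roots of unity are roots of $X^m-1$ of degree $d_i$, so $d_ir_{d_i}\ge\varphi(N_i)$. Using $j!\ge(j/e)^j$ in (1) gives
$$a_m\ge\prod_{i=1}^r\frac{\varphi(N_i)}e.$$

On the other hand, $2^r\Lambda=\prod_i\big(2N_i^{1+\varepsilon}\prod_{p\mid N_i}C\big)$. We have $\prod_{p\mid N}C=N^{o(1)}$ and $\varphi(N)=N^{1-o(1)}$. So the $i$th factor is at most $(\varphi(N_i)/e)^{1+2\varepsilon}$ once $N_i\ge N_0(\varepsilon)$. At most $N_0^2$ indices have $N_i<N_0$, because the corresponding roots have order less than $N_0$.

Hence $2^r\Lambda=O_\varepsilon(a_m^{1+2\varepsilon})$. With (6), this proves Theorem 4 after renaming $\varepsilon$. Theorem 2 follows from Theorem 4, Lemma 6 and Proposition 5. ∎

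## 6. Construction of the functions $f_y$

For a parameter $\theta\ge1$, define weights
$$\omega(k)=\int_0^\infty(\theta u^{1+\varepsilon})^{k-1}e^{-u}\,du\qquad(k\ge1).$$
In particular $\omega(1)=1$.

Let $P$ be a set of size $k\ge1$, and let $\eta\in U^P$ have distinct coordinates. Given $b\in U^P$, say that two indices $i\ne j$ *conflict* if $b_i-b_j=\pm(\eta_i-\eta_j)$. Indices with $b_i=b_j$ never conflict.

For a set partition $\pi$ of $P$, put
$$W_\pi(b)=\prod_{B\in\pi}\omega(|B|)\,\mathbf 1[b\text{ is constant on }B].$$
The *conflict graph* of $(\pi,b)$ has the blocks of $\pi$ as vertices. Two blocks are adjacent if an index in one conflicts with an index in the other. Define

$$g_\eta(b)=\sum_\pi W_\pi(b)\sum_G(-1)^{e(G)},\tag{7}$$

where $G$ runs over the connected spanning subgraphs of the conflict graph, and $e(G)$ is the number of edges.

The function $g_\eta$ is real, even, and invariant under diagonal translations. If $\eta\in M^P$, it vanishes unless all $b_i$ are congruent modulo $M$. Put $\|g_\eta\|=|U|^{-1}\sum_b|g_\eta(b)|$.

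The sum of $(-1)^{e(G)}$ over *all* spanning subgraphs of a graph is zero unless the graph has no edges. Sorting the subgraphs by their components gives

$$\sum_{\mathcal Q}\prod_{Q\in\mathcal Q}g_{\eta|Q}(b|_Q)=\mathbf 1[\text{no two indices conflict}]\sum_\pi W_\pi(b),\tag{8}$$

where $\mathcal Q$ runs over the set partitions of $P$.

**Lemma 10.** There are $\theta$ and $C_0\ge1$, depending only on $\varepsilon$, such that for all $U$, $P$ and $\eta$ the function $g_\eta$ is positive definite and
$$\max\big(\omega(k),\|g_\eta\|\big)\le k!\,(C_0k^\varepsilon)^k.$$

This is proved in Section 7.

*Proof of Proposition 8.* Let $y\in M^I$ be separated, so that $|I||\Gamma|\le N$. For $\emptyset\ne P\subseteq I$, let $\Gamma^P$ act coordinatewise on $U^P$, and write $\gamma y$ for $(\gamma_iy_i)_{i\in P}$. Define
$$G_P(b)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma^P}g_{\gamma y}(\gamma b),\qquad m_P=\sum_{b\in M^P}|G_P(b)|,$$
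$$h_P=G_P+\big(m_P\mathbf 1_{\{0\}}-G_P\mathbf 1_{M^P}\big),\qquad f_y(b)=\sum_{\mathcal Q}\prod_{P\in\mathcal Q}h_P(b|_P).$$
Here $\mathcal Q$ runs over the set partitions of $I$. The summands of $G_P$ are unchanged when all $\gamma_i$ are multiplied by a common element of $\Gamma$.

**Proof of (a).** Lemma 10 makes $G_P$ positive definite. The bracket in $h_P$ is also positive definite, since $G_P\mathbf 1_{M^P}$ is real and even with $\ell^1$-norm $m_P$. So every term of $f_y$ is positive definite and has nonnegative mean. Each $h_{\{i\}}=1+N\mathbf 1_{\{0\}}-\mathbf 1_M$ has mean $1$, so the partition into singletons contributes mean $1$.

**A product formula.** Fix $b\in U^I$, and let $I_0=\{i:b_i\in M\}$. Split the other indices into classes $I_1,I_2,\dots$ according to the $\Gamma$-orbit of $b_i+M$. The value $h_P(b|_P)$ vanishes unless $P$ lies in a single $I_j$. So $f_y(b)$ is a product with one factor for each class.

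The factor for $I_0$ is zero unless $b|_{I_0}=0$. In that case it equals $\sum_{\mathcal Q}\prod_{P\in\mathcal Q}m_P$, summed over the partitions of $I_0$.

For $j\ge1$, choose $\gamma\in\Gamma^{I_j}$ so that all $\gamma_ib_i$ are congruent modulo $M$. By the hypothesis on $\Gamma$, such a choice is unique up to a common factor on every nonempty subset of $I_j$. Thus $h_P(b|_P)=g_{\gamma y|P}(\gamma b|_P)$ for $P\subseteq I_j$. The factor for $I_j$ is therefore the right side of (8), with $\eta=\gamma y$, evaluated at $\gamma b$. In particular $f_y\ge0$.

**Proof of (b).** Suppose $f_y(b)\ne0$ and $\gamma'(y_i+b_i)=\gamma''(y_l+b_l)$, with $(\gamma',i)\ne(\gamma'',l)$. Reducing modulo $M$ shows that $i$ and $l$ lie in the same class.

If this class is $I_0$, then $b_i=b_l=0$, which contradicts the separation of $y$. Otherwise $(\gamma',\gamma'')$ is a common multiple of $(\gamma_i,\gamma_l)$. Then $i\ne l$ and
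$$\gamma_ib_i-\gamma_lb_l=-(\gamma_iy_i-\gamma_ly_l).$$
This is a conflict, so the factor (8) vanishes, a contradiction.

**Proof of (c).** For real $\ell\ge k\ge1$, summing over the partitions of a $k$-set gives

$$\sum_\pi\prod_{B\in\pi}\ell\,|B|!=k!\,[x^k]\exp\frac{\ell x}{1-x}\le(2e\ell)^k.\tag{9}$$

The inequality follows by evaluating the series at $x=k/(2\ell)$.

Fix $z$ and put $b=z-y$. The classes $I_j$ and the elements $\gamma_i$ depend only on $z$ modulo $M$, so they can be taken the same for all $y$.

On $I_0$ we must have $y=z$. By Lemma 10,
$$m_P\le\frac N{|\Gamma|}\,|P|!\,\big(|\Gamma|C_0N^\varepsilon\big)^{|P|}.$$
So (9) with $\ell=N/|\Gamma|$ bounds the factor for $I_0$ by $(2eC_0N^{1+\varepsilon})^{|I_0|}$.

For $j\ge1$, drop the indicator in (8) and sum over all $y|_{I_j}\in M^{I_j}$. For each block $B$, at most $N$ choices of $y|_B$ make $\gamma(z-y)$ constant on $B$. The total is at most $\sum_\pi\prod_BN\omega(|B|)$. By Lemma 10 and (9) with $\ell=N$, this is at most $(2eC_0N^{1+\varepsilon})^{|I_j|}$.

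Thus (c) holds with $C=2eC_0$. ∎

## 7. Proof of Lemma 10

The idea is that partitions with one very large block dominate each Fourier coefficient. The remaining blocks form a dilute polymer gas, whose partition function is positive.

The constants $\kappa,c_1,c_2,\delta,\lambda,D$ below depend only on $\varepsilon$, and not on $\theta$. Put
$$\kappa=(1+\varepsilon)^{1+\varepsilon}e^{-\varepsilon}\ge1,\qquad\Omega_k=\theta^{k-1}k!\,(\kappa k^\varepsilon)^k.$$
By Stirling's formula, $\omega(k)/\Omega_k$ has order $k^{-1-\varepsilon}$. Hence there are $c_1,c_2>0$ with

$$c_1k^{-2}\,\Omega_k\le\omega(k)\le c_2k^{-1}\,\Omega_k\qquad(k\ge1).\tag{10}$$

Assume $\theta\ge32c_2$, and put $\zeta=32c_2/\theta\le1$. Define $\delta$ by $1600\kappa e^3\delta^\varepsilon=\tfrac12$, and put $\lambda=1-\delta$. Note that $\delta<\tfrac12$.

### Step 1: absolute bounds

For any graph, $|\sum_G(-1)^{e(G)}|$, summed over connected spanning subgraphs, is at most the number of spanning trees [6]. Let
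$$\tau(\pi)=|U|^{-1}\sum_bW_\pi(b)\cdot\#\{\text{spanning trees of the conflict graph}\}.$$

An edge $BB'$ restricts the difference of the values of $b$ on the two blocks to at most $2|B||B'|$ possibilities. If $\pi$ has $q$ blocks, the weighted form of Cayley's formula gives

$$\tau(\pi)\le2^{q-1}k^{q-2}\prod_{B\in\pi}|B|\,\omega(|B|).\tag{11}$$

By (10),
$$\sum_\pi\tau(\pi)\le\Omega_k\sum_{q\ge1}\frac{c_2^q}{q!}\Big(\frac{2k}\theta\Big)^{q-1}\sum_{\substack{k_1+\dots+k_q=k\\k_i\ge1}}\ \prod_i\Big(\frac{k_i}k\Big)^{\varepsilon k_i}.$$
The inner sum is at most $2^k$, and $e^{2c_2/\theta}\le2$. Therefore

$$\|g_\eta\|\le\sum_\pi\tau(\pi)\le c_24^k\Omega_k.\tag{12}$$

Once $\theta$ is fixed, (10) and (12) give the size bounds in the lemma.

Call $\pi$ *spread* if all its blocks have size at most $\lambda k$. For spread partitions the inner sum is at most $\lambda^{\varepsilon k/2}\big(\sum_{j\ge1}\lambda^{\varepsilon j/2}\big)^q$. With $D=c_2\sum_{j\ge1}\lambda^{\varepsilon j/2}$ we get

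$$\sum_{\pi\text{ spread}}\tau(\pi)\le D\,\lambda^{\varepsilon k/2}e^{2Dk/\theta}\,\Omega_k.\tag{13}$$

### Step 2: marking a large block

Let $\chi=\prod_{i\in P}\chi_i$ be a character of $U^P$, and put $\hat g=|U|^{-1}\sum_bg_\eta(b)\chi(b)$. This number is real, and we must show that it is nonnegative. It vanishes unless $\chi$ is trivial on the diagonal, which we now assume.

By (7), $\hat g$ is a sum over triples $(\pi,b,G)$. Let $g^*$ be the sum of the same summands over quadruples $(\pi,b,G,B_0)$. Here $B_0\in\pi$ is a marked block, subject to the condition that each component of $G-B_0$ covers at most $\delta k$ indices of $P$.

If $\pi$ is not spread, then for every $G$ its largest block is the unique permitted $B_0$. Such partitions contribute equally to $\hat g$ and $g^*$.

Now fix any $\pi$, $b$ and $B_0$, and fix the vertex sets of the components of $G-B_0$. The sum over $G$ factors over these components. Each component contributes its own signed sum over connected graphs, multiplied by the signed sum over nonempty sets of edges joining it to $B_0$. The latter sum is $-1$ if the component conflicts with $B_0$, and $0$ otherwise.

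Applying the tree inequality to each component shows that the pair $(\pi,B_0)$ contributes at most $\tau(\pi)$ to $g^*$ in absolute value. By (13),

$$|\hat g-g^*|\le(k+1)D\,\lambda^{\varepsilon k/2}e^{2Dk/\theta}\,\Omega_k.\tag{14}$$

### Step 3: polymers

Use the factor $|U|^{-1}$ to normalize $b=0$ on $B_0$. For $Q\subset P$, $b\in U^Q$ and $l\in P\setminus Q$, let $J_l(b)$ be the indicator that $b_i=\pm(\eta_i-\eta_l)$ for some $i\in Q$.

Consider a component covering the index set $Q$. Summed over its internal partitions, graphs and values, it contributes
$$\sum_{b\in U^Q}g_{\eta|Q}(b)\,\chi_Q(b)\Big(\prod_{l\in B_0}(1-J_l(b))-1\Big)=\sum_{\emptyset\ne L\subseteq B_0}a(Q,L),$$
where $\chi_Q=\prod_{i\in Q}\chi_i$ and
$$a(Q,L)=(-1)^{|L|}\sum_{b\in U^Q}g_{\eta|Q}(b)\,\chi_Q(b)\prod_{l\in L}J_l(b).$$

The symmetry $b\mapsto-b$ shows that $a(Q,L)$ is real. Since the $\eta_l$ are distinct, for each $b$ at most $2|Q|$ indices $l$ have $J_l(b)=1$. So $a(Q,L)=0$ unless $|L|\le2|Q|$.

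A *polymer* is a pair $(Q,L)$ of disjoint nonempty subsets of $P$ with $|Q|\le\delta k$ and $|L|\le2|Q|$. Its *support* is $Q\cup L$. Two polymers $(Q,L)$ and $(Q',L')$ are *compatible* if
$$Q\cap Q'=Q\cap L'=L\cap Q'=\emptyset.$$
Incompatible polymers have intersecting supports. For $v>0$ put
$$\Xi(v)=\sum_{\mathcal F}\prod_{(Q,L)\in\mathcal F}a(Q,L)\,v^{-|Q|},$$
where $\mathcal F$ runs over the families of pairwise compatible polymers.

Such a family determines $B_0=P\setminus\bigcup Q$, which is nonempty and carries the weight $\omega(k-\sum|Q|)$. The integral defining $\omega$ therefore gives

$$g^*=\int_0^\infty v^{k-1}\,\Xi(v)\,e^{-u}\,du,\qquad v=\theta u^{1+\varepsilon}.\tag{15}$$

### Step 4: positivity of $\Xi$

Fix $Q$ of size $j$ and $l\notin Q$. Among the diagonal translates of a given $b\in U^Q$, at most $2j$ have $J_l=1$. With (12), this gives
$$\sum_{L\ni l}|a(Q,L)|\le4^j\cdot2j\,\|g_{\eta|Q}\|\le2c_2\,j\,16^j\,\Omega_j.$$
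For a fixed $i\in P$, there are at most $(j+1)k^j/j!$ pairs $(Q,l)$ with $|Q|=j$ and $i\in Q\cup\{l\}$.

Put
$$v_0=\theta(k/10)^{1+\varepsilon}\ge\theta k^{1+\varepsilon}/100,\qquad x(Q,L)=2\,|a(Q,L)|\,v_0^{-|Q|}\,e^{|Q\cup L|}.$$
Since $j\le\delta k$ and $|Q\cup L|\le3j$, every $i\in P$ satisfies

$$\sum_{(Q,L):\ i\in Q\cup L}x(Q,L)\le\frac{4c_2}\theta\sum_{j\ge1}j(j+1)\big(1600\kappa e^3\delta^\varepsilon\big)^j=\zeta\le1.\tag{16}$$

Let $v\ge v_0$. For a set $\mathcal X$ of polymers, let $\Xi_{\mathcal X}$ be the sum $\Xi(v)$ restricted to families inside $\mathcal X$. We claim that
$$\Xi_{\mathcal X}\ge e^{-x(\mathfrak p)}\,\Xi_{\mathcal X\setminus\mathfrak p}>0\qquad\text{for every }\mathfrak p=(Q,L)\in\mathcal X.$$

We argue by induction on $|\mathcal X|$, starting from $\Xi_\emptyset=1$. Let $\mathcal X'$ consist of the members of $\mathcal X$ compatible with $\mathfrak p$. Then
$$\Xi_{\mathcal X}=\Xi_{\mathcal X\setminus\mathfrak p}+a(\mathfrak p)\,v^{-|Q|}\,\Xi_{\mathcal X'}.$$
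Remove the polymers incompatible with $\mathfrak p$ one at a time. The induction hypothesis and (16) give $0<\Xi_{\mathcal X'}\le e^{|Q\cup L|}\,\Xi_{\mathcal X\setminus\mathfrak p}$. Hence $\Xi_{\mathcal X}\ge(1-x(\mathfrak p)/2)\,\Xi_{\mathcal X\setminus\mathfrak p}$. Since $1-x/2\ge e^{-x}$ on $[0,1]$, the claim follows.

By (16), the sum of all $x(\mathfrak p)$ is at most $\zeta k$. Therefore
$$\Xi(v)\ge e^{-\zeta k}\qquad(v\ge v_0).$$
The function $v^{k-1}\Xi(v)$ is a polynomial in $v$. Bounding its terms absolutely gives
$$|v^{k-1}\Xi(v)|\le v_0^{k-1}\prod_{\mathfrak p}(1+x(\mathfrak p))\le v_0^{k-1}e^{\zeta k}\qquad(0<v\le v_0).$$
Inserting these two estimates in (15) yields

$$g^*\ge e^{-\zeta k}\omega(k)-2v_0^{k-1}e^{\zeta k}.\tag{17}$$

### Step 5: the choice of $\theta$

Since $k!\ge(k/e)^k$ and $\kappa\ge1$, we have $v_0^{k-1}\le10\cdot3^{-k}\,\Omega_k$. Combining (10), (14) and (17),
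$$\frac{\hat g}{\Omega_k}\ge c_1k^{-2}e^{-\zeta k}-20\cdot3^{-k}e^{\zeta k}-(k+1)D\,\lambda^{\varepsilon k/2}e^{2Dk/\theta}.$$

The right side increases with $\theta$. Choose $\theta_1$ so large that $e^{2\zeta}<3$ and $\lambda^{\varepsilon/2}e^{\zeta+2D/\theta}<1$ at $\theta=\theta_1$. Then there is $k_0=k_0(\varepsilon)$ such that $\hat g>0$ whenever $k>k_0$ and $\theta\ge\theta_1$.

For $k\le k_0$, the one-block partition contributes $\omega(k)$ to $\hat g$, which is a positive constant times $\theta^{k-1}$. By (11), all other partitions together contribute $O_\varepsilon(\theta^{k-2})$, uniformly in $U$, $\eta$ and $\chi$. A sufficiently large $\theta\ge\theta_1$, depending only on $\varepsilon$, therefore gives $\hat g>0$ for these $k$ too. ∎

## 8. Proof of Corollary 3

For odd $m$, the ring $R_m$ is the product over $l\mid m$ of the quotients of $\mathbb F_2[X]$ by the $l$th cyclotomic polynomial. The group $(\mathbb Z/l)^\times$ acts faithfully on the $l$th factor. Hence

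$$a_m\ge\prod_{l\mid m}\varphi(l).\tag{18}$$

We also use $\varphi(l)\ge\sqrt l$ for odd $l$.

**Part 1.** For a prime $p$, Theorem 1 gives $s(p)=1$ if $t=1$. If $t\ge2$, it gives $s(p)\ge td/2=(p-1)/2\ge3$.

For odd composite $n$, Proposition 5 and (18) give $s(n)\ge\prod_{l\mid n,\ l<n}\varphi(l)$. This product is at least $\varphi(n)$ if $n$ is not a prime power. It equals $p-1$ if $n=p^2$, and it is at least $p^{j-1}$ if $n=p^j$ with $j\ge3$.

For even $n$, use (1), $a_m\ge\varphi(m)$ and $\prod_i(2^{d_i}-1)\ge m$. They give $s(n)\ge m\,2^{2^\nu-\nu-1}\ge n/2$. Each of these bounds is at least $\max(2,\sqrt n-1)$.

**Part 2.** By Theorem 2, it suffices to show that $\log a_n/\log n\to\infty$. For even $n$, formula (1) and the inequality $2^d-1\ge2^{d/2}$ for $d\ge2$ give $a_n\ge2^{(n-2)/4}$.

For odd $n$, let $\Delta$ be the number of divisors of $n$, and let $t=\varphi(n)/\mathrm{ord}_n(2)$. The number $r$ is the sum over $l\mid n$ of the index of $\langle2\rangle$ in $(\mathbb Z/l)^\times$. Each index is at most $t$, so $\Delta\le r\le\Delta t$.

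By (18), $a_n\ge n^{\Delta/4}$. By (1), $a_n\ge(\varphi(n)/e)^t$. If $r\to\infty$, then $\max(\Delta,t)\to\infty$, and the claim follows. Finally, the number of divisors tends to infinity along a set of density one.

**Part 3.** Elements of $Y_n$ are regular, so $|A\cap Y_n|/\rho(A)\le|A|\le2^{n-1}$. Lemmas 6 and 7 give $s(n)\le2^n$. If $n$ is a power of $2$, then $a_n=2^{n-2}$ and $\varphi(n)=n/2$, so Proposition 5 gives the lower bound. ∎
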